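\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Learning Gaussian Mixture Models with Arbitrary Centers:\\
Decodability, Separation, and the Exact Cost of Missing Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many unlabeled samples are needed to learn a balanced mixture of $k$
Gaussians in $\R^d$ with covariance $\sigma^2I$? Romanov, Bendory and
Ordentlich showed that random centers are learnable at the labeled rate below
the capacity of the Gaussian channel, and not above it. They suggested that for
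general centers the relevant quantity is the decoding error of the centers,
viewed as a code. We prove that every power-constrained constellation that is
decodable at noise level $\gamma\sigma^2$, for some $\gamma>1$, is learnable at
the labeled rate. For centers on a sphere and $\log k=o(d)$, we find the exact
minimax sample complexity at every precision, with or without a decodability
assumption. At high precision, missing labels cost nothing if and only if
$\gamma\ge1/(1-\log2)$. We also find the sharp threshold for clustering
arbitrary centers at minimum distance $\Delta$, previously known up to
constants. With $\psi(a)=a-\log(1+a)$, the minimax fraction of misclassified
samples drops from $1-o(1)$ to $o(1)$ at
$\psi\big(\frac{n\Delta^2}{2\sigma^2kd}\big)=\frac{2n\log k}{kd}$, whenever
$k$, $n/k$ and $d/\log k$ tend to infinity.
\end{abstract}

\section{Introduction}

The balanced spherical Gaussian mixture model (GMM) with constellation
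$\cl X=(X_1,\dots,X_k)\in\R^{d\times k}$ is the law of
\[
Y=X_\ell+\sigma Z,\qquad \ell\sim\mathrm{Unif}([k]),\quad Z\sim\cl N(0,I),
\]
where the label $\ell$ and the noise $Z$ are independent. It is also the output
law of a Gaussian channel whose codebook is $\cl X$. When labels are observed,
about $\sigma^2k/\eps$ samples determine the centers to squared error $\eps$
per coordinate. We ask: \emph{for which constellations does this remain true
without labels, and exactly how much do the missing labels cost?}

Romanov, Bendory and Ordentlich \cite{RBO} studied centers drawn uniformly from
a sphere. They found that the labeled sample complexity is attainable when the
rate $\frac{\log k}d$ is below the channel capacity, and unattainable when it
is above. This led them to propose that the difficulty of learning a general
constellation is governed by its decoding error. Their algorithm relies on the
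symmetry of the random ensemble, and they left the general case open. For
arbitrary centers, the known thresholds are stated in terms of the minimum
distance, and hold up to constants \cite{RV,KC,EGV}.

We show that decodability does suffice for learning at the labeled rate. The
exact constant, however, is not that of the random ensemble: two-level
superposition codes can be strictly harder, and nothing is harder than they
are. The same method gives the exact minimum distance needed for clustering.
For that problem, random spherical codes turn out to be the worst case.

\subsection{Formal Problem Formulation}

We observe i.i.d.\ samples $Y_1,\dots,Y_n$ with hidden labels
$\ell_1,\dots,\ell_n$. The parameters $k$ and $\sigma$ are known, estimators
may be randomized, and logarithms are natural. As in \cite{RBO}, a list
$\hat{\cl X}$ of $k$ points has loss
\[
\cl L(\cl X,\hat{\cl X})=\frac1{kd}\sum_{i=1}^k\dist^2(X_i,\hat{\cl X}).
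\]
For a class $\cl G$ of constellations, $n^*_\eps(\cl G)$ is the least $n$ at
which some estimator has $\E\cl L\le\eps$ throughout $\cl G$. We write
$n^*_\eps(\mathrm{Unif})$ for the Bayesian analogue, with centers i.i.d.\
uniform on the sphere $\sqrt d\,\cl S^{d-1}$.

Let $\rho(\sigma^2|\cl X)$ be the error probability of the best decoder of
$\ell$ from $Y$ when $\cl X$ is known. The constellations that are decodable
with margin $\gamma>0$ form the class
\[
\cl G_{\gamma,p}=\{\cl X\in(\sqrt d\,\cl S^{d-1})^k:\
\rho(\gamma\sigma^2|\cl X)\le p\}.
\]
By convention, $\cl G_{0,p}$ consists of all constellations on the sphere.
Following \cite{RBO}, we define $\beta$ by
$\frac{\log k}d=\frac12\log\big(1+\frac1{\beta\sigma^2}\big)$, so that
$\beta>1$ means the rate is below capacity. In the \emph{zero rate regime},
$\beta$ is fixed, $k\to\infty$ and $\log k=o(d)$.

For clustering, the error of $\hat\ell\in[k]^n$ is
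$\min_\pi\frac1n\#\{j:\pi(\hat\ell_j)\ne\ell_j\}$, where $\pi$ ranges over
permutations of $[k]$. Let $\mathrm{Err}(\Delta)$ be the minimax expected error
over all constellations in $\R^d$ with minimum distance at least $\Delta$.

\subsection{Main Results}

Our first result is that decodability implies learnability. It holds at every
rate.

\begin{theorem}\label{t:rate}
Let $\gamma>1$ and $\delta=1-1/\gamma$. For all $d,k,n,\sigma,p$ there is an
estimator such that, whenever $\max_i\|X_i\|^2\le d$ and
$\rho(\gamma\sigma^2|\cl X)\le p$,
\[
\E\cl L\le C\Big(\frac{\log(e/\delta)}{\delta}\cdot\frac{\sigma^2k}n
+\frac{k^2}{n^2}+p\Big).
\]
Here $C$ is a universal constant.
\end{theorem}

Exact constants are expressed through $\psi(a)=a-\log(1+a)$. The ratio
$\psi(a)/a$ increases from $0$ to $1$ on $(0,\infty)$. For $g>1$, let
$\kappa(g)$ be the positive solution of
\[
\psi(\kappa)=\kappa/g,
\]
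and put $\kappa(g)=\infty$ for $g\le1$. Thus $a>\kappa(g)$ if and only if
$\psi(a)>a/g$.

\begin{theorem}\label{t:exact}
In the zero rate regime, fix $0\le\gamma<\beta$ and $\eps\in(0,1)$. Let $p\to0$
with $\log(1/p)=o(\log k)$. Then
\begin{align}
\lim\frac{n^*_\eps(\cl G_{\gamma,p})}{\sigma^2k/\eps}
&=\max\big\{1-\eps,\ \kappa(\max\{\gamma,\beta\eps\})\big\},\label{e:minimax}\\
\lim\frac{n^*_\eps(\mathrm{Unif})}{\sigma^2k/\eps}
&=\max\big\{1-\eps,\ \eps\,\kappa(\beta)\big\}.\label{e:unif}
\end{align}
\end{theorem}

With labels, both limits would be $1-\eps$. As $\eps\to0$, the worst-case cost
of missing labels is therefore the factor $\max\{1,\kappa(\gamma)\}$. This
factor is infinite for $\gamma\le1$, and it equals $1$ exactly when
$\gamma\ge1/(1-\log2)\approx3.26$. As $\gamma\downarrow1$ it grows like
$\delta^{-1}\log(1/\delta)$, so the dependence on $\delta$ in
Theorem~\ref{t:rate} is optimal. Taking $\gamma=0$ gives the sample complexity
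with no assumption on the centers beyond their norm. Equation \eqref{e:unif}
extends the zero rate result of \cite{RBO}, which is its limit as $\eps\to0$,
to every precision.

Our last result makes no assumption on the norms of the centers.

\begin{theorem}\label{t:cluster}
Let $k\to\infty$, $n/k\to\infty$ and $\log k=o(d)$. Define $\Delta_*>0$ by
\[
\psi\Big(\frac{n\Delta_*^2}{2\sigma^2kd}\Big)=\frac{2n\log k}{kd}.
\]
For every fixed $\eps\in(0,1)$,
\[
\mathrm{Err}((1+\eps)\Delta_*)\to0\qquad\text{and}\qquad
\mathrm{Err}((1-\eps)\Delta_*)\to1 .
\]
\end{theorem}

In particular, $\Delta_*^2\sim4\sigma^2\log k$ when $n\gg kd/\log k$, and
$\Delta_*^2\sim4\sigma^2\sqrt{kd\log k/n}$ when $n\ll kd/\log k$.

All three results are information-theoretic, and our estimators are not
computationally efficient. We do not determine exact constants when $k$ is
exponential in $d$.

\subsection{Prior Art}

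Regev and Vijayaraghavan \cite{RV} identified $\sigma\sqrt{\log k}$ as the
order of separation needed for learning from polynomially many samples. At a
large multiple of this separation, Kwon and Caramanis \cite{KC} attained the
labeled sample complexity up to logarithmic factors. Even, Giraud and Verzelen
\cite{EGV} proved that the clustering threshold is
$\Delta^2/\sigma^2\asymp\max\{\log k,\sqrt{kd\log k/n}\}$, and recent work on
computational barriers uses it in this form \cite{CV}.
Theorem~\ref{t:cluster} gives the constants in both terms and the curve that
joins them.

Sharp results were known for few components. They cover exact recovery for
$k=2$ \cite{Nd} and for $k=O(\log n)$ \cite{CY}, and weak recovery of a fixed
number of random centers \cite{MW}. For random centers and $n\asymp d$, Lesieur
et al.\ \cite{Les} and Banks et al.\ \cite{Banks} predicted that the threshold
for large $k$ is $\Delta^2\sim4\sigma^2\sqrt{kd\log k/n}$. The bounds of
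\cite{Banks} leave a factor of $\sqrt2$. Theorem~\ref{t:cluster} establishes
this constant for the recovery of a fixed positive fraction of the labels, and
shows that it suffices for all centers. It does not address detection, or
recovery marginally better than chance.

Several of our tools are borrowed. The I-MMSE relation \cite{GSV}, which
\cite{RBO} uses for a converse, is used here for achievability, together with
its mismatched form \cite{Ver,Wei}. Averaging Bayesian predictive laws follows
Yang and Barron \cite{YB}. Our comparison of predictors on subsets of the
samples resembles the ``specialists'' of \cite{FSSW}. We also use the converse
of Verd\'u and Han \cite{VH}, covering by perceptron updates \cite{Zh},
superposition coding \cite{Cov}, and sparse covers \cite{AP}. Truncating a
likelihood ratio to a typical event is standard; see \cite{Banks}.

\paragraph{Paper outline.}
Section~\ref{s:back} fixes conventions and recalls two facts about codes.
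Sections~\ref{s:lower} and~\ref{s:upper} prove the lower and upper bounds. Four
technical statements are proved in the appendices.

\section{Background on Channel Coding}\label{s:back}

We rescale so that
\[
Y_j=\theta_j+Z_j/\sqrt P,\qquad\theta_j=x_{\ell_j},\qquad m=n/k,\qquad
S_i=\{j:\ell_j=i\}.
\]
For Theorems~\ref{t:rate} and~\ref{t:exact}, take $x_i=X_i/\sqrt d$ and
$P=d/\sigma^2$. Estimates may then be assumed to lie in the unit ball. Let
$p_x$ be the density of $\cl N(x,I/P)$, and let $p_\nu=\int p_x\,\nu(dx)$. A
bar with subscript $S$ denotes an average over $j\in S$, and ``w.h.p.'' means
with probability $1-o(1)$. The \emph{critical scaling} is
\begin{equation}\label{e:crit}
k,m\to\infty,\qquad mP/d\to\alpha\in(0,\infty),\qquad
P/(2\log k)\to\beta\in(0,\infty).
\end{equation}
It holds in the zero rate regime when $n\sim\alpha\sigma^2k$. It implies that
$nP\asymp n\log k\asymp kd$, and that $P$, $m$ and $\log n$ are all $o(d)$.

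For $x$ uniform on the unit sphere,
\begin{equation}\label{e:subg}
\E e^{\ip xw}\le e^{\|w\|^2/(2d)}.
\end{equation}
Hence $e^{o(d)}$ independent uniform points w.h.p.\ have all pairwise inner
products $o(1)$.

\begin{lemma}\label{l:random}
Let $P\to\infty$, $P=o(d)$ and $\log N\le(1-c)P/2$ for a fixed $c>0$. A code of
$N$ independent uniform unit vectors has expected decoding error
$e^{-\Omega(P)}$.
\end{lemma}
\begin{proof}
Compare each $\ip{x_i}Y$ with $1-c/4$. The transmitted codeword falls below
this threshold with probability at most $e^{-c^2P/32}$. By \eqref{e:subg}, each
other codeword exceeds it with probability at most
$\exp\big(-\frac{(1-c/4)^2}{2(1/P+1/d)}\big)$. Take a union bound.
\end{proof}

\begin{lemma}[cf.\ \cite{VH}]\label{l:vh}
If a code of size $k$ has decoding error at most $p$, then for every density
$q$ and every $u>0$,
$\Pr\big(\log\frac{p_{x_\ell}(Y)}{q(Y)}<\log k-u\big)\le p+e^{-u}$.
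\end{lemma}
\begin{proof}
Let $E_i$ be the decoding regions. The event holds together with correct
decoding with probability at most $\frac1k\sum_ike^{-u}q(E_i)\le e^{-u}$.
\end{proof}

We use two standard reductions. First, our models are dominated, the action
sets are compact, and the losses are bounded and continuous. By the minimax
theorem \cite{LC}, the minimax risk is the supremum of the Bayes risks over
finitely supported priors. So \emph{in upper bounds the estimator may depend on
a prior, which is arbitrary}.

Second, noise can be split. Fix $h\in(0,1)$ and draw an independent
$\tilde Z\sim\cl N(0,I/P)$. Then $Y+\sqrt{h/(1-h)}\,\tilde Z$ and
$Y'=Y-\sqrt{(1-h)/h}\,\tilde Z$ are conditionally independent observations of
$\theta$, with parameters $(1-h)P$ and $hP$. We call $Y'$ the \emph{validation
copy}. Our hypotheses are strict inequalities, so they persist for small $h$.

\section{Proof of Lower Bounds}\label{s:lower}

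The lower bounds rest on the following statement, proved in
Appendix~\ref{a:nothing}. With $m$ labeled samples per center, one can find
unit vectors whose correlation with the centers is of order $\sqrt{mP/d}$.
Below the threshold, unlabeled samples give a vanishing fraction of this.

\begin{proposition}\label{p:nothing}
Let $k,m\to\infty$ be integers, and put $a_0=mP/d$, $s=2\log k/P$ and
$\Lambda=da_0^2$. Suppose that $a_0=O(1)$, $s=O(a_0)$ and
$\psi(a_0)\le(1-c)sa_0$ for a fixed $c>0$. Let $x_1,\dots,x_k$ be independent
uniform unit vectors. Sample $x_i$ exactly $n_i\le m$ times, and shuffle the
samples. If $\cl A\ni0$ is a list of $e^{o(\Lambda)}$ points of the unit ball
computed from them, then, uniformly in the counts $n_i$,
\[
\frac1k\sum_i\E\max_{w\in\cl A}\ip{x_i}w=o(\sqrt{a_0}).
\]
\end{proposition}

To apply this to i.i.d.\ labels, condition on the counts $|S_i|$. Call $i$
\emph{oversized} if $|S_i|>\lceil m+m^{2/3}\rceil$. In expectation there are
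$o(k)$ oversized centers, and they carry $o(n)$ samples. Once these samples are
identified, they are merely independent randomness for the estimation of the
other centers. Replace each oversized center by a dummy with $n_i=0$. The
proposition then applies to the sum over the remaining centers.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:exact}]
Assume \eqref{e:crit}. Lemma~6 of \cite{RBO} states, at zero rate, that
$\liminf n^*_\eps(\mathrm{Unif})/(\sigma^2k)\ge1/\eps-1$ for every fixed
$\eps$. So the Bayes risk under the uniform prior is at least
$1/(1+\alpha)-o(1)$. By Lemma~\ref{l:random} and Markov's inequality, this
prior lies in $\cl G_{\gamma,p}$ w.h.p. This gives the term $1-\eps$ in both
formulas. If $\alpha<\kappa(\beta)$, Proposition~\ref{p:nothing} shows that the
same Bayes risk tends to $1$. This gives the other term in \eqref{e:unif}.

Now suppose $\alpha\eps<\kappa(\max\{\gamma,\beta\eps\})$. Choose
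$\tau\in(\eps,1)$ with $\alpha\tau<\kappa(g)$, where
$g=\max\{\gamma,\beta\tau\}$. For $s$ slightly below $1/g$,
\begin{equation}\label{e:s}
\psi(\alpha\tau)<s\alpha\tau,\qquad s<1/\gamma,\qquad
0<1/\beta-s\tau<(1-\tau)/\gamma,
\end{equation}
with $1/0=\infty$. The last inequality holds strictly at $s=1/g$, because
$\gamma<\beta$ and $\tau<1$.

Divide $[k]$ into \emph{clouds} of sizes between
$k_0=\lfloor e^{s\tau P/2}\rfloor$ and $2k_0$. Put
$d_0=\lceil\sqrt{dP}\rceil$ and
\[
x_i=\big(\sqrt{1-\tau}\;b_{\mathrm{cloud}(i)},\ \sqrt\tau\,y_i\big)
\in\R^{d_0}\times\R^{d-d_0},
\]
where all the $b$'s and $y$'s are independent uniform unit vectors. At noise
variance $\gamma/P$, decode the cloud from the first block, and then $i$ from
the second block. By \eqref{e:s} and Lemma~\ref{l:random}, the expected error
is $e^{-\Omega(P)}$. So the constellation lies in $\cl G_{\gamma,p}$ w.h.p.

Reveal the $b$'s and the cloud of every sample. The clouds become independent
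problems. Each satisfies Proposition~\ref{p:nothing}, with $\tau P$ in place of
$P$ and $a_0\to\alpha\tau$. Let $w_i$ be the second block of the estimate
nearest to $x_i$. There are only $k=e^{o(d)}$ estimates, so
$\frac1k\sum_i\E\ip{y_i}{w_i}\le o(1)$. The loss at $i$ is at least
$\tau-2\sqrt\tau\ip{y_i}{w_i}$. Hence the risk is at least $\tau-o(1)>\eps$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:cluster}]
Put $P_*=\Delta_*^2/(2\sigma^2)$ and $a_*=mP_*/d$. By passing to subsequences,
assume that $a_*$ converges in $[0,\infty]$. Take independent uniform unit
centers and $P=(1-\eps)P_*$. Their squared distances are w.h.p.\ $2-o(1)$, so
in the original units their separation exceeds $(1-\eps)\Delta_*$.

Suppose first that $a_*=O(1)$. Supply validation copies with parameter $hP$,
where $(1+h)(1-\eps)<1$. Proposition~\ref{p:nothing} applies at the combined
parameter $(1+h)P$, since $sa_0\sim\psi(a_*)$ and $\psi$ is convex.

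Suppose that a clustering of the $Y_j$ labels $\Omega(n)$ samples correctly
with probability $\Omega(1)$. On that event, apart from probability $o(1)$,
there are $\Omega(k)$ non-oversized indices $i$ whose block $S$ has $|S|=O(m)$
and $|S\cap S_i|=\Omega(m)$. Near-orthogonality gives
$\ip{x_i}{\bar\theta_S}=\Omega(1)$ for these $i$. The validation noise is
independent of the blocks. So, for most of these $i$,
$\ip{x_i}{\bar Y'_S}=\Omega(1)$ and $\|\bar Y'_S\|=O(a_*^{-1/2})$. The list
made of $0$ and the $k$ normalized block means then contradicts the
proposition.

If $a_*\to\infty$, then $P_*\sim2\log k$. So w.h.p.\ all but $o(n)$ samples are
\emph{typical}, meaning that $p_{\theta_j}(Y_j)\le k^{1-\eps/2}p_0(Y_j)$. Fix a
permutation $\pi$ and a set $J\subseteq[n]$. Changing the law of
$(Y_j)_{j\in J}$ to pure noise shows that
\[
\Pr\big(\text{every }j\in J\text{ is typical and has }
\pi(\hat\ell_j)=\ell_j\big)\le k^{-\eps|J|/2}.
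\]
There are only $2^nk!=k^{o(n)}$ pairs $(J,\pi)$. Hence w.h.p.\ only $o(n)$
labels are correct.
\end{proof}

\section{Proof of Upper Bounds}\label{s:upper}

The starting point is as follows. A receiver who knows a decodable code can
denoise almost perfectly at every noise level in $[\sigma^2,\gamma\sigma^2]$.
If a learner cannot, then each sample must carry substantial information about
the code. But the total information is no larger than with labels.

\subsection{Decodability Implies the Labeled Rate}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
Fix a prior. Let $R_n$ be the Bayes risk, let $\mu$ be the empirical measure of
the centers, and put $\alpha=mP/d$. Take a first batch $\cl D$ of $n$ samples.
Take a second batch $Y$ of $n$ samples, with means $\theta$. Let $u$ be the
per-sample minimum mean squared error (MMSE) of $\theta$ given $(\cl D,Y)$.

Let $Y(t)$ be the second batch with parameter $tP$. The I-MMSE relation
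\cite{GSV} states that
$\frac{d}{dt}I(\theta;Y(t))=\frac P2\,\mathrm{mmse}(\theta|Y(t))$. We have
$I(\mu;Y|\cl D)=I(\theta;Y|\cl D)-I(\theta;Y|\cl D,\mu)$, so
\[
I(\mu;Y|\cl D)=\frac P2\int_0^1\big[\mathrm{mmse}(\theta|Y(t),\cl D)
-\mathrm{mmse}(\theta|Y(t),\cl D,\mu)\big]dt\ge\frac{nP\delta}2(u-4p).
\]
Indeed, the integrand is nonnegative, and for $t\ge1/\gamma$ decoding bounds
its second term by $4pn$.

For an upper bound, take the optimal list based on $\cl D$. Sort the centers by
the index of their nearest list element, breaking ties lexicographically. The
sorted sequence of indices has at most $4^k$ possible values. Reveal it,
together with the labels of the second batch in this ordering. We are left with
$k$ parallel Gaussian channels. Their inputs have average squared distance
$R_n$ from known points. The capacity formula and Jensen's inequality give
\[
I(\mu;Y|\cl D)\le k\log4+\tfrac{kd}2\log(1+\alpha R_n).
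\]
As $nP=\alpha kd$, we obtain
$u\le4p+(3+\log(1+\alpha R_n))/(\alpha\delta)$.

Now draw centers and labels from the posterior, and output these centers. The
resampled means $\theta'$ satisfy $\E\|\theta-\theta'\|^2=2nu$. A center
appears fewer than $m/2$ times in the second batch with probability at most
$e^{-m/8}$. Hence $R_{2n}\le4u+4e^{-m/8}$. Using
$\log(1+x)\le\log(32/\delta)+\delta x/32$, we get
\[
R_{2n}\le\tfrac18R_n+C_1b_n,\qquad
b_n=\frac{\log(e/\delta)}{\alpha\delta}+\frac1{m^2}+p.
\]
Since $b_n\le4b_{2n}$ and $R_1\le1\le b_1$, induction gives
$R_n\le\max\{1,8C_1\}b_n$ when $n$ is a power of two. Monotonicity of $R_n$
finishes the proof.
\end{proof}

Exact constants require a version of this argument for each center separately.
We measure each center by its distance from a set of $o(k)$ anchors. Step I
shows that the samples of a far center can be denoised to a point strictly
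closer than its anchor. Step II shows that such points nearly identify the
cluster. Step III selects the true clusters and averages them.

\subsection{Step I: Denoising}

Throughout Steps I and II, assume \eqref{e:crit}. Fix $\gamma\ge0$ and
$\tau\in(0,1)$ with
\begin{equation}\label{e:tau}
\alpha\tau>\kappa(\max\{\gamma,\beta\tau\}).
\end{equation}
Take any sequence of priors on constellations in the unit ball. If $\gamma>0$,
assume that they are supported on constellations with decoding error at most
$p=o(1)$ at noise variance $\gamma/P$.

\paragraph{Anchors.}
Let $K=\lceil\log P\rceil$. Fix a $1/K$-net $\cl T\ni0$ of the unit ball with
at most $(3K)^d$ points. Start from $\cl C=\{0\}$. As long as adding some point
of $\cl T$ reduces $\sum_i\dist^2(x_i,\cl C)$ by more than $K$, add the first
such point. At the end, $|\cl C|\le1+k/K$. Put
\[
D_i=\dist^2(x_i,\cl C)\le1,\qquad r_i=\max\{D_i,\tau\}.
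\]
Rounding to $\cl T$ changes squared distances by at most $4/K$. So for fixed
$\eta>0$ and large $d$, every $v$ in the unit ball satisfies
\begin{equation}\label{e:reg}
\#\{i:\|x_i-v\|^2\le D_i-\eta\}\le2K/\eta .
\end{equation}
The anchors are a function of the centers, and are used only in the analysis.

Let $\nu_j$ be the conditional law of $\theta_j$ given $Y_1,\dots,Y_{j-1}$, and
let $\nu=\frac1n\sum_j\nu_j$. The next lemma, proved in Appendix~\ref{a:kl}, is
the per-center form of the information bound.

\begin{lemma}\label{l:kl}
$\displaystyle\frac1k\sum_i\E\Big[\frac2P\big(\KL(p_{x_i}\|p_\nu)-\log k\big)
-\frac{\log(1+\alpha D_i)}\alpha\Big]_+\to0$.
\end{lemma}

\begin{lemma}\label{l:denoise}
There is a constant $\eta\in(0,\tau/4]$ for which the following holds. From the
samples one can compute lists $\cl V_1,\dots,\cl V_n$, each of $K$ points in
the unit ball, such that, uniformly in $j$,
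\[
\Pr\big(\dist^2(\theta_j,\cl V_j)\le r_{\ell_j}-3\eta\big)\to1 .
\]
\end{lemma}
\begin{proof}
Define $t_0$ and $f$ by
\[
(t_0,f(D))=
\begin{cases}
\big(1/\gamma,\ \frac{\log(1+\alpha D)}{\alpha(1-1/\gamma)}\big)
&\text{if }\gamma>\beta\tau,\\[3pt]
\big(0,\ \frac1\beta+\frac{\log(1+\alpha D)}{\alpha}\big)&\text{otherwise.}
\end{cases}
\]
Condition \eqref{e:tau} says that $t_0<1$ and $4\eta:=\tau-f(\tau)>0$. The
function $f$ is increasing and concave, with $f(0)\ge0$. Therefore
$f(D_i)\le r_i-4\eta$.

Fix $j$, write $x=\theta_j$, and build $\nu$ from the other $n-1$ samples.
Using an independent Brownian bridge, extend $W_1=PY_j$ to a path
$W_t=tPx+\sqrt PB_t$, $t\in[0,1]$, where $B$ is a standard Brownian motion. Let
$v_t$ be the posterior mean given $W_t$ under the prior $\nu$. At time $t$, the
log-likelihood ratio of $x$ against $\nu$ is
\[
\Phi_t=-\log\int e^{\sqrt P\ip{x'-x}{B_t}-tP\|x'-x\|^2/2}\,\nu(dx')
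=\frac P2\int_0^t\|x-v_u\|^2du+\sqrt P\int_0^t\ip{x-v_u}{dB_u},
\]
by It\^o's formula. The stochastic integral has variance at most $4P$. Also,
$\Phi_1$ is a $2\sqrt P$-Lipschitz function of $B_1$. So, given $x$ and $\nu$,
it has mean $\KL(p_x\|p_\nu)$ and variance at most $4P$. It follows that
w.h.p.
\[
\int_{t_0}^1\|x-v_t\|^2dt=\frac2P\big(\KL(p_x\|p_\nu)-\Phi_{t_0}\big)+o(1).
\]
If $t_0=0$, then $\Phi_{t_0}=0$. If $t_0=1/\gamma$, Lemma~\ref{l:vh} gives
$\Phi_{t_0}\ge\log k-\sqrt P$ w.h.p. The label $\ell_j$ is uniform and
independent of the centers and of $\nu$. So in both cases Lemma~\ref{l:kl}
shows that w.h.p.\ the average of $\|x-v_t\|^2$ over $[t_0,1]$ is at most
$f(D_{\ell_j})+o(1)\le r_{\ell_j}-3.5\eta$.

By Markov's inequality, $\|x-v_t\|^2\le r_{\ell_j}-3\eta$ on at least a
fraction $\eta/2$ of this interval. Let $\cl V_j$ consist of the values of
$v_t$ at $K$ independent uniform times in $[t_0,1]$.
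\end{proof}

\subsection{Step II: Candidate Clusters}

\begin{proposition}\label{p:cand}
From the samples one can compute a subset $\cl A$ of the unit ball and a family
$\cl F$ of $e^{o(d)}$ subsets of $[n]$, closed under taking subsets, with the
following property. W.h.p.\ $|\cl A|=o(k)$, and all but $o(k)$ indices $i$
satisfy one of:
\begin{enumerate}
\item[(a)] $D_i<\tau$ and $\dist^2(x_i,\cl A)\le\tau$;
\item[(b)] $|S_i|=(1+o(1))m$, and $\cl F$ contains a set $S_i^*\subseteq S_i$
of size $(1-o(1))m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Define
\[
S_i^*=\{j\in S_i:\dist^2(x_i,\cl V_j)\le r_i-3\eta\},\qquad
N_i=\{j\in[n]:\dist^2(x_i,\cl V_j)\le r_i-\eta\}.
\]
By Lemma~\ref{l:denoise}, w.h.p.\ both $|S_i|$ and $|S_i^*|$ are $(1+o(1))m$
for all but $o(k)$ indices. Call $i$ \emph{popular} if $|N_i|>m\sqrt P$.

\emph{Popular indices.} By \eqref{e:reg},
$\sum_{i:D_i\ge\tau}|N_i|\le2nK^2/\eta$. So only $o(k)$ popular indices have
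$D_i\ge\tau$. Form $\cl A$ by including each list $\cl V_j$ independently with
probability $P^{-1/4}/m$. Then $\E|\cl A|=o(k)$. For a popular $i$, we have
$\dist^2(x_i,\cl A)\le r_i$ except with probability $e^{-P^{1/4}}$. Hence all
but $o(k)$ popular indices satisfy (a).

\emph{Unpopular indices.} Put $b=\eta/4$ and $\cl V=\bigcup_j\cl V_j$. Given
$x_i$, start from $\tilde x=0$. While some $v\in\cl V$ has
$|\ip{x_i-\tilde x}v|>b$, add $\pm bv$ to $\tilde x$, with the sign of this
inner product. Each step reduces $\|x_i-\tilde x\|^2$ by at least $b^2$. So the
final $\tilde x$ is a sum of at most $b^{-2}$ terms $\pm bv$.

For every such sum $\tilde x$ and every $r\in\eta\mathbb Z\cap[-1,1]$, form the
set
\[
N(\tilde x,r)=\Big\{j:\min_{v\in\cl V_j}
\big(\|v\|^2-2\ip{\tilde x}v\big)\le r\Big\}.
\]
Let $\cl F$ consist of all subsets of those $N(\tilde x,r)$ that have at most
$m\sqrt P$ elements. Then
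\[
|\cl F|\le(2nK+1)^{16/\eta^2}(1+2/\eta)\,2^{m\sqrt P}=e^{o(d)}.
\]
Take the $\tilde x$ obtained from $x_i$, and take $r$ with
$r+\|x_i\|^2\in[r_i-2.5\eta,r_i-1.5\eta]$. Then
$S_i^*\subseteq N(\tilde x,r)\subseteq N_i$. Hence $S_i^*\in\cl F$ whenever $i$
is unpopular.
\end{proof}

For separated centers, case (a) is negligible. If $N$ points have pairwise
squared distances at least $2$, then their squared distances to any point sum
to at least $N-1$. So at most $1/(1-\tau)$ of them lie within squared distance
$\tau<1$ of an anchor. The same argument applies with $2-o(1)$ in place of $2$,
and after rescaling. As there are $o(k)$ anchors,
\begin{equation}\label{e:johnson}
\liminf\ \min_{i\ne i'}\|x_i-x_{i'}\|^2>2\tau
\quad\Longrightarrow\quad\#\{i:D_i<\tau\}=o(k).
\end{equation}

\subsection{Step III: Validation and Averaging}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:exact}]
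The centers now have unit norm. Split off validation copies $Y_j'$. Let
$P,\alpha,\beta,\gamma$ refer to the remaining data, and let $P'\asymp P$ be
the parameter of the copies. We claim that under \eqref{e:tau} one can achieve
\begin{equation}\label{e:risk}
\E\cl L\le\frac1k\sum_i\E\max\Big\{\frac1{1+\alpha},\
\tau\mathbf 1\{D_i<\tau\}\Big\}+o(1).
\end{equation}
This suffices. For \eqref{e:minimax}, take $\tau$ slightly below $\eps$. For
\eqref{e:unif}, take $\gamma=0$ and $\tau$ close to $1$, and use
\eqref{e:johnson}. In both cases take the splitting parameter $h$ small.

Fix a small $\zeta>0$. Put $m_0=\lceil(1-2\zeta)m\rceil$, $a=m_0P/d$ and
$e_0=d/(m_0P')=O(1)$. For $|S|=m_0$, let $\hat x_S$ be the projection of
$\frac a{1+a}\bar Y_S$ onto the unit ball. For some deterministic $\omega\to0$,
the following two statements hold w.h.p.:
\begin{enumerate}
\item[(i)] For all $S\in\cl F$ of size $m_0$ and both $w\in\{0,\hat x_S\}$,
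the statistic $T(S,w)=\|\bar Y_S'-w\|^2-e_0$ is within $\omega$ of
$\|\bar\theta_S-w\|^2$.
\item[(ii)] If $|S_i|\le2m$, then every $S\subseteq S_i$ of size $m_0$ has
$\|\hat x_S-x_i\|^2\le\frac1{1+a}+\omega$.
\end{enumerate}
Indeed, each single inequality fails with probability
$e^{-\Omega(\omega^2d)}$, and there are $e^{o(d)}$ of them. For (i) we use that
the validation noise is independent of $\cl F$ and $\hat x_S$.

\emph{Accept} a set $S\in\cl F$ of size $m_0$ if $T(S,0)\ge1-\omega$ and
$T(S,\hat x_S)\le\frac1{1+a}+2\omega$. Every accepted set satisfies
\begin{equation}\label{e:acc}
\frac1{m_0}\sum_{j\in S}\|\theta_j-\bar\theta_S\|^2
=1-\|\bar\theta_S\|^2\le2\omega,\qquad
\|\hat x_S-\bar\theta_S\|^2\le\frac1{1+a}+3\omega .
\end{equation}
Choose a maximal disjoint collection of accepted sets. It has at most
$k/(1-2\zeta)$ members.

If $i$ satisfies (b), then every $m_0$-subset of $S_i^*$ is accepted. By
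maximality, the chosen sets cover at least $\zeta m$ elements of $S_i^*$. By
\eqref{e:acc}, at most $2\sqrt\omega\,n$ covered samples have
$\|\theta_j-\bar\theta_S\|^2>\sqrt\omega$. So all but $o(k)$ centers of type
(b) are within squared distance $\frac1{1+a}+o(1)$ of a chosen $\hat x_S$.

The chosen points and $\cl A$ together have $(1+O(\zeta))k$ elements. Output
$k$ of them at random, padding the list if there are fewer. This adds
$O(\zeta)$ to the risk. Letting $\zeta\to0$ slowly proves \eqref{e:risk}.
\end{proof}

We turn to Theorem~\ref{t:cluster}. Rescale so that the minimum distance is at
least $\sqrt2$ and $P=(1+\eps)^2P_*$, with $P_*$ and $a_*$ as in
Section~\ref{s:lower}. For nonempty $S\subseteq[n]$, put
\[
V_S=\sum_{j\in S}\|\theta_j-\bar\theta_S\|^2,\qquad
M_S=2\sqrt P\sum_{j\in S}\ip{Z_j}{\theta_j-\bar\theta_S},\qquad
Q_S=|S|\,\|\bar Z_S\|^2-d .
\]
The \emph{cost} of a partition is the sum, over its nonempty blocks, of
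\begin{equation}\label{e:cost}
P\sum_{j\in S}\|Y_j-\bar Y_S\|^2+d=\sum_{j\in S}\|Z_j\|^2+PV_S+M_S-Q_S .
\end{equation}
Separation gives
\begin{equation}\label{e:V}
V_S\ge|S|-\frac1{|S|}\sum_i|S\cap S_i|^2\ge|S|-\max_i|S\cap S_i| .
\end{equation}
The next two lemmas are proved in Appendix~\ref{a:cluster}. The first removes
the norm bound from Step II. The second treats very high dimension.

\begin{lemma}\label{l:list}
Assume \eqref{e:crit} with $\alpha>\kappa(\beta)$. For any prior on
$\sqrt2$-separated constellations in $\R^d$, one can compute a list of
$e^{o(kd)}$ labelings that w.h.p.\ contains the true one.
\end{lemma}

\begin{lemma}\label{l:high}
If $a_*\to0$, one can compute a partition into at most $k$ blocks that w.h.p.\
has $\sum_SV_S=o(n)$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:cluster}]
It suffices to find a partition into at most $k$ blocks with
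$V:=\sum_SV_S=o(n)$. To see this, note that by \eqref{e:V} all but $o(n)$
samples then carry the plurality label of their block. W.h.p.\
$\sum_i||S_i|-m|=o(n)$, so $k-o(k)$ labels occur as pluralities. Only $o(k)$
labels can then occur more than once, and they carry $o(n)$ samples. Hence the
clustering error is $o(1)$.

Assume again that $a_*$ converges in $[0,\infty]$. Lemma~\ref{l:high} handles
the limit $0$.

If the limit is finite and positive, then \eqref{e:crit} holds with
$\alpha/\beta=\lim\psi(a_*)<\psi(\alpha)$. That is, $\alpha>\kappa(\beta)$.
Split off validation copies and apply Lemma~\ref{l:list}. Choose the listed
partition of least cost on the validation copies. For a fixed partition,
$\sum_SQ_S$ is a centered $\chi^2$ variable with at most $kd$ degrees of
freedom, and $\sum_SM_S\sim\cl N(0,4P'V)$. Uniformly over the list, these sums
are w.h.p.\ $o(kd)$ and $o(P'V+kd)$. Comparison with the true partition gives
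$P'V=o(kd)$, so $V=o(n)$.

If $a_*\to\infty$, then $P/(2\log k)\to(1+\eps)^2>1$. Append pure noise
coordinates so that $mP/d$ tends to a constant above $\kappa((1+\eps)^2)$. The
previous case then applies.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{p:nothing}}\label{a:nothing}

The hypotheses give $s\asymp a_0$, and hence $\Lambda\asymp m\log k$. Since
$\psi'(a)\le a$, we can take $\lambda=c'a_0$, for a small constant
$c'\in(0,1)$, such that $\psi(\lambda+a_0)\le sa_0$. By convexity,
\begin{equation}\label{e:convex}
\psi(a)\le(1-c)sa,\qquad\psi(\lambda+a)-sa\le\psi(\lambda)
\qquad(0\le a\le a_0).
\end{equation}
Introduce auxiliary observations $U_i=\lambda d\,x_i+\sqrt{\lambda d}\,\xi_i$,
with independent $\xi_i\sim\cl N(0,I)$. We will prove that
\begin{equation}\label{e:MI}
I(U;Y)=o(k\Lambda).
\end{equation}

\paragraph{Why \eqref{e:MI} suffices.}
Let $w_i\in\cl A$ maximize $\ip{x_i}w$. The $U_i$ are independent, so
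\[
\sum_iI(U_i;w_i)\le I(U;Y)+k\cdot o(\Lambda)=o(k\Lambda).
\]
By \eqref{e:subg}, for a fixed $w$ in the unit ball, $\ip{U_i}w$ is subgaussian
with variance proxy $\lambda(1+\lambda)d$. Since $\xi_i$ is independent of
$w_i$, the Donsker--Varadhan inequality gives
\[
\lambda d\,\E\ip{x_i}{w_i}=\E\ip{U_i}{w_i}
\le\sqrt{2\lambda(1+\lambda)d\;I(U_i;w_i)} .
\]
Averaging over $i$ proves the proposition.

In proving \eqref{e:MI}, we may assume that every $n_i$ equals $m$. Indeed, the
smaller sample is obtained from the full one by specifying a set of positions.
This adds at most $km\log2=o(k\Lambda)$ to the information. Write $n=km$.

\paragraph{Factorizing the likelihood ratio.}
Let $\E_x$ denote the average over a uniform unit vector $x$. Put
\[
L_x(S)=\prod_{j\in S}e^{P\ip x{Y_j}-P/2},\qquad
H_{x,i}=e^{\ip x{U_i}-\lambda d/2}.
\]
Let $\cl Z$ be the likelihood ratio of $(U,Y)$ against the model in which all
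centers are zero. It is the average of $\prod_i\E_x[H_{x,i}L_x(T_i)]$ over
ordered partitions $(T_1,\dots,T_k)$ of $[n]$ into blocks of size $m$.

Mutual information is at most the divergence from any product law. Take the law
under which $Y$ is pure noise and the $U_i$ are independent
$\cl N(0,\lambda(1+\lambda)dI)$. Since $\E\|U_i\|^2=\lambda(1+\lambda)d^2$,
\begin{equation}\label{e:IZ}
I(U;Y)\le\E\log\cl Z-\tfrac{kd}2\psi(\lambda).
\end{equation}

Choose $\omega\to0$ with $\omega^2\Lambda\gg m+\log k$, and put
$z=e^{-\omega a_0P}$. Each ordered partition has probability
$(m!)^k/n!\le(e/k)^n$. Dropping the requirement that the $T_i$ form a partition
gives
\begin{equation}\label{e:factor}
\cl Z\le(e/z)^n\prod_i\cl Z_i,\qquad
\cl Z_i=\E_x\Big[H_{x,i}\prod_{l=1}^kF_l(x)\Big],\qquad
F_l(x)=\sum_{S\subseteq S_l}(z/k)^{|S|}L_x(S).
\end{equation}
Here $n\log(e/z)=n+\omega k\Lambda=o(k\Lambda)$. Condition on the true
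partition $(S_l)$. Write $a_S=|S|P/d$, so that $k^{|S|}=e^{sa_Sd/2}$.

\paragraph{A typical event.}
For $g\sim\cl N(0,I/d)$, the expectation $\E e^{\ip gw-ad\|g\|^2/2}$ equals
$(1+a)^{-d/2}\exp\big(\frac{\|w\|^2}{2d(1+a)}\big)$. Restrict it to the event
$1\le\|g\|^2\le1+d^{-1/2}$, which has probability $\Omega(1)$. Since
$\E_xe^{r\ip xw}$ increases in $r\ge0$, we get
\[
\E_xe^{\ip xw-ad/2}\le Ce^{a\sqrt d/2}(1+a)^{-d/2}
\exp\Big(\frac{\|w\|^2}{2d(1+a)}\Big).
\]
For $S\subseteq S_i$, apply this to $w=P\sum_{j\in S}Y_j$ with $a=a_S$, and to
$w=U_i+P\sum_{j\in S}Y_j$ with $a=\lambda+a_S$. In both cases
$w=ad\,x_i+\sqrt{ad}\,\xi$, with $\xi$ standard Gaussian and $a\le2a_0$. So
$\|w\|^2/d\le d(a^2+a)+\omega\Lambda$, except with probability
$e^{-\Omega(\omega^2\Lambda)}$. Also $a\sqrt d=O(\sqrt\Lambda)$.

Let $\cl E_i$ be the event that, for all $S\subseteq S_i$,
\begin{equation}\label{e:typ}
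\E_xL_x(S)\le e^{d\psi(a_S)/2+\omega\Lambda},\qquad
\E_x[H_{x,i}L_x(S)]\le e^{d\psi(\lambda+a_S)/2+\omega\Lambda}.
\end{equation}
A union bound over $k2^m$ sets shows that $\cl E=\bigcap_i\cl E_i$ holds w.h.p.
Each $\cl E_i$ is rotation invariant and depends only on cluster $i$.

\paragraph{Bounding one factor.}
Fix a unit vector $x$ and a cluster $l$, and let $u=\ip x{x_l}$. We claim that
\begin{equation}\label{e:F}
\E[F_l(x);\cl E_l]\le e^{m/k}+1/k .
\end{equation}
On $\{u\le\omega a_0\}$ we have
$\E[F_l(x)|x_l]=(1+ze^{Pu}/k)^m\le e^{m/k}$. On the complement, we bound the
$2^m$ terms of $F_l$ separately.

If $a_S\le s/2$, then Cauchy--Schwarz and \eqref{e:subg} give
\[
k^{-|S|}\E[e^{a_Sdu};u>\omega a_0]
\le e^{-sa_Sd/2+a_S^2d-\omega^2\Lambda/4}\le e^{-\omega^2\Lambda/4}.
\]
If $a_S>s/2$, note that $\E[L_x(S);\cl E_l]$ does not depend on $x$, by
rotation invariance. So we may average over $x$ and use \eqref{e:typ} and
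\eqref{e:convex}:
\[
k^{-|S|}\E[L_x(S);\cl E_l]\le e^{-csa_Sd/2+\omega\Lambda}
=e^{-\Omega(\Lambda)}.
\]
These terms sum to at most $1/k$ for large $k$, which proves \eqref{e:F}.

The clusters are independent. Use \eqref{e:F} for $l\ne i$, and use
\eqref{e:typ} and \eqref{e:convex} for $l=i$. This gives
\[
\E[\cl Z_i;\cl E]\le e^{m+1}\,2^m\,e^{d\psi(\lambda)/2+\omega\Lambda}
=e^{d\psi(\lambda)/2+o(\Lambda)} .
\]
By \eqref{e:factor} and Jensen's inequality,
\[
\E[\log\cl Z;\cl E]\le o(k\Lambda)+\sum_i\log(1+\E[\cl Z_i;\cl E])
\le\tfrac{kd}2\psi(\lambda)+o(k\Lambda).
\]

It remains to treat $\cl E^c$. The mean $\E\cl Z$ is the second moment of
$\cl Z$ under the zero-center model. Revealing the labels can only increase it.
So, for independent uniform $x$ and $x'$,
$\E\cl Z\le(\E e^{(\lambda+a_0)d\ip x{x'}})^k\le e^{2k\Lambda}$. By Jensen's
inequality,
\[
\E[\log\cl Z;\cl E^c]\le\Pr(\cl E^c)\log\frac{\E\cl Z}{\Pr(\cl E^c)}
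=o(k\Lambda).
\]
Substituting both estimates in \eqref{e:IZ} proves \eqref{e:MI}.\qed

\section{Proof of Lemma~\ref{l:kl}}\label{a:kl}

Put $A_i=\sum_{j\in S_i}\log\frac{p_{x_i}(Y_j)}{k\,p_{\nu_j}(Y_j)}$. Condition
on the centers and on the samples and labels before $j$. The contribution of
sample $j$ to $A_i$ then has mean $\frac1k(\KL(p_{x_i}\|p_{\nu_j})-\log k)$.
Its second moment is $O(P^2/k)$, because the log-likelihood ratio is
$2\sqrt P$-Lipschitz in $Z_j$ and has mean in $[0,2P]$. So $A_i$ differs from
the sum of these means by $O(P\sqrt m)=o(d)$ in $L^2$. By convexity of the
divergence,
\begin{equation}\label{e:A}
\E\big[m(\KL(p_{x_i}\|p_\nu)-\log k)-A_i\big]_+=o(d).
\end{equation}

\paragraph{Comparison on all subsets.}
Let $\cl W$ be the set of sequences $w=(c_i,\tau_i)_{i\le k}$ in which the
$c_i\in\cl T$ take at most $1+k/K$ distinct values and
$\tau_i\in\{1/K,2/K,\dots,1\}$. Then
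\[
\log|\cl W|\le(1+k/K)d\log(3K)+k\log((k+1)K)=o(kd).
\]
For $J\subseteq[n]$, let $q_{w,J}$ be the density of $Y_J$ when the centers are
independent $\cl N(c_i,\tau_iI/d)$ and the labels are uniform.

The true density of the sample is $\prod_jp_{\nu_j}(y_j)$. The function
$q_{w,J}(y_J)\prod_{j\notin J}p_{\nu_j}(y_j)$ is also a probability density. To
see this, factor $q_{w,J}$ by the chain rule and integrate out
$y_n,y_{n-1},\dots,y_1$ in turn. The ratio of the second density to the first
therefore has mean one. Consequently,
\begin{equation}\label{e:max}
\E\max_{w,J}\ \log\frac{q_{w,J}(Y_J)}{\prod_{j\in J}p_{\nu_j}(Y_j)}
\le\log(2^n|\cl W|)=o(kd).
\end{equation}

Let $c_i$ be the anchor nearest to $x_i$. Let $\tau_i$ be the least allowed
value that is at least $D_i$. Define
\[
q_i=\E_{x\sim\cl N(c_i,\tau_iI/d)}\prod_{j\in S_i}p_x(Y_j),\qquad
G_i=\log\frac{\prod_{j\in S_i}p_{x_i}(Y_j)}{q_i}.
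\]
Let $J$ be the union of the clusters $S_i$ with $A_i>G_i$. Keeping only the
true labeling gives $q_{w,J}(Y_J)\ge k^{-|J|}\prod_{i:A_i>G_i}q_i$. Hence
\eqref{e:max} yields
\begin{equation}\label{e:AG}
\E\sum_i(A_i-G_i)_+=o(kd).
\end{equation}

\paragraph{Evaluating $G_i$.}
Put $a_i=|S_i|P/d$ and $\xi_i=|S_i|^{-1/2}\sum_{j\in S_i}Z_j$. If $S_i$ is
empty, let $\xi_i$ be a fresh standard Gaussian. A Gaussian integral gives
\[
\frac2dG_i=\log(1+a_i\tau_i)
+\frac{\|\sqrt{a_i}(x_i-c_i)+\xi_i/\sqrt d\|^2}{1+a_i\tau_i}
-\frac{\|\xi_i\|^2}d .
\]
The vector $\xi_i$ is standard Gaussian, independent of the centers and labels.
Also $\E|a_i-\alpha|\to0$ and $|\tau_i-D_i|\le1/K$. So, uniformly in $i$,
$\E|\frac2dG_i-\log(1+\alpha D_i)|\to0$. Combine this with \eqref{e:A} and
\eqref{e:AG}, and divide by $nP/2\sim\alpha kd/2$.\qed

\section{Proofs for Theorem~\ref{t:cluster}}\label{a:cluster}

\subsection{Proof of Lemma~\ref{l:list}}

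We enumerate a small amount of side information that reduces the problem to a
bounded constellation. Fix a small $\zeta>0$. It suffices to construct a list
of size $k^{(3\zeta+o(1))n}$, since we may then let $\zeta\to0$ slowly.

We use the sparse cover theorem of \cite{AP}. Take $k$ points of a metric
space, a radius $B>0$ and an integer $T\ge1$. Then there is a collection of
\emph{cells}, subsets of diameter at most $4TB$, with two properties. For each
point $i$, some cell $\Gamma(i)$ contains all points within distance $B$ of
$i$. Each point lies in at most $2Tk^{1/T}$ cells.

\paragraph{Pilot estimates.}
Guess the labels of the first $\lfloor\zeta n\rfloor$ samples. Let $\tilde x_i$
be the resulting cluster means, with $0$ for empty clusters. Suppose the guess
is correct. Call $i$ \emph{sound} if
$\|\tilde x_i-x_i\|\le b:=\sqrt{2/(\zeta\alpha)}$. W.h.p.\ all but $o(k)$
indices are sound.

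For a later sample $j$, let $i_j$ index the pilot mean nearest to $Y_j$. Put
$B=\max\{4b,8\}$. Suppose that $\ell_j=i$ is sound and that
$u=\|\tilde x_{i'}-\tilde x_i\|>B$. Then $i_j=i'$ requires a noise component of
at least $u/2-b\ge u/4$ in a fixed direction. This has probability at most
$e^{-2P}$, which is $o(1/k)$ because $\beta>1$. So w.h.p.\ all but $o(n)$ later
samples have a sound label and satisfy
$\|\tilde x_{i_j}-\tilde x_{\ell_j}\|\le B$. Call the others
\emph{exceptional}.

\paragraph{Cells.}
Apply the sparse cover theorem to the pilot means, with
$T=\lceil1/\zeta\rceil$. Guess the unsound indices. Guess the exceptional
samples, at most $\zeta n$ of them, and their labels. For each other later
sample, guess $\Gamma(\ell_j)$ among the cells that contain $i_j$. Including
the pilot labels, there are at most $k^{(3\zeta+o(1))n}$ guesses, and w.h.p.\
one of them is correct.

Reassign each unsound index to a private cell. To each of the at most $k$ cells
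in use, attach a vector of norm $2$ in dimension $O(\log k)$, so that these
vectors are at mutual distance at least $2$. Transform each later sample as
follows:
\begin{itemize}
\item If its label is sound, subtract a fixed pilot mean belonging to its cell.
Otherwise, replace it by fresh noise.
\item Append the vector of its cell, plus fresh noise.
\end{itemize}
All fresh noise has variance $1/P$ per coordinate.

Under the correct guess, the result is an i.i.d.\ sample from a balanced GMM in
dimension $(1+o(1))d$, with the same labels. Its centers are
$\sqrt2$-separated, and their norms are at most a constant $R\ge1$. They depend
only on the original centers and the pilot samples, so they have a known prior.

\paragraph{Applying Step II.}
For small $\zeta$, there is a $\tau<1$ with
$(1-\zeta)\alpha\tau>\kappa(\beta\tau)$. Divide the transformed samples by $R$.
Then \eqref{e:tau} holds with $\gamma=0$ and with $(\alpha,\beta,\tau)$
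replaced by $(R^2(1-\zeta)\alpha,R^2\beta,\tau/R^2)$. By
Proposition~\ref{p:cand} and \eqref{e:johnson}, w.h.p.\ all but $o(k)$ indices
satisfy (b).

The true labeling is thus described by the guess, by $k$ members of $\cl F$, and
by the labels of $o(n)$ remaining samples. For each guess there are $e^{o(kd)}$
such descriptions. Listing them all proves the lemma.\qed

\subsection{Proof of Lemma~\ref{l:high}}

Here $P_*\sim2\sqrt{d\log k/m}$. So $\log k=o(P)$, and
$2\sqrt{dm\log k}\le\vartheta mP$ for a constant $\vartheta<1$. We use the
following tail bound \cite{LM,Bec}. For a symmetric matrix $A$ and a standard
Gaussian vector $g$,
\begin{equation}\label{e:quad}
\Pr\big(g^\top Ag-\mathrm{tr}A>2\|A\|_F\sqrt u+2\|A\|_{\rm op}u\big)\le e^{-u}.
\end{equation}

Call a partition into $k$ possibly empty blocks \emph{admissible} if
$\sum_S||S|-m|\le km^{2/3}$. We output an admissible partition of least cost.
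W.h.p.\ the true partition is admissible and $\max_i|S_i|\le m\log k$.
Condition on such labels. Since $\sqrt{kd}=o(nP)$, the true partition w.h.p.\
has cost $\sum_j\|Z_j\|^2+o(nP)$.

\paragraph{A crude bound for all sets.}
We have $\sum_{S\subseteq[n]}k^{-|S|}\le e^m$. Take a union bound with failure
probability of order $e^{-2m}k^{-|S|}$ for the set $S$. W.h.p., uniformly in
$S$,
\begin{equation}\label{e:crude}
|M_S|\le o(1)\,P(V_S+|S|+m),\qquad Q_S\le O\big(P(|S|+m)\big).
\end{equation}

\paragraph{A sharp bound when $||S|-m|\le m^{5/6}$.}
Let $L=\min\{\sqrt m,\log k\}$. Let $H$ be the union of those sets $S\cap S_i$
that have at least $m/L$ elements, and put $q=|H|/|S|$. The set $H$ meets at
most $2L$ clusters. So, as $S$ varies, it has at most
$(k+1)^{2L}(eL\log k)^{2m}=e^{o(m\log k)}$ possible values. Write
\[
Q_S=\frac1{|S|}\Big(\Big\|\sum_{j\in H}Z_j\Big\|^2-|H|d\Big)+Q_S'.
\]
By \eqref{e:quad} and a union bound over $H$, the first term is w.h.p.\ at most
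$o(mP)$.

The term $Q_S'$ is the centered quadratic form with matrix
$|S|^{-1}(\mathbf 1_S\mathbf 1_S^\top-\mathbf 1_H\mathbf 1_H^\top)\otimes I_d$.
This matrix has squared Frobenius norm $d(1-q^2)$ and operator norm at most
$1$. Apply \eqref{e:quad} with $u=|S\setminus H|\log k+o(m\log k)$, and take a
union bound over $H$ and $S\setminus H$. W.h.p., uniformly in $S$,
\[
Q_S\le2\sqrt{d(1-q^2)(1-q)\,m\log k}+o(mP)\le\vartheta(1-q^2)mP+o(mP).
\]
On the other hand, \eqref{e:V} gives $V_S\ge|S|(1-q^2)-m/L$. Therefore
\begin{equation}\label{e:sharp}
Q_S\le\vartheta PV_S+o(mP).
\end{equation}

In an admissible partition, the blocks with $||S|-m|>m^{5/6}$ number $o(k)$ and
have total size $o(n)$. Bound $Q_S$ by \eqref{e:crude} for these blocks, and by
\eqref{e:sharp} for the others. Bound every $M_S$ by \eqref{e:crude}. By
\eqref{e:cost}, the cost is at least
\[
\sum_j\|Z_j\|^2+(1-\vartheta-o(1))\,P\sum_SV_S-o(nP).
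\]
Comparison with the true partition shows that the minimizer has
$\sum_SV_S=o(n)$.\qed

\end{document}
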